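\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\rr{{\bf r}}\def\zz{{\bf z}}\def\xx{{\bf x}}\def\yy{{\bf y}}
\def\ZZ{{\bf Z}}\def\eb{{\bf e}}
\def\rh{\hat{\bf r}}\def\ro{{\bf r}_0}
\def\qt{\tilde q}\def\ee{\varepsilon}\def\CC{{\cal C}}
\def\con{{\sf contrib}}\def\Re{{\rm Re}\,}\def\Ai{{\rm Ai}}
\def\fp{{\rm f.p.}\!\int_0^\infty}
\def\Cox{\hfill\Box}
\def\pf{\noindent{\sc Proof:} }

\begin{document}

\begin{center}
{\large\bf Multivariate coefficient asymptotics at the boundary of the normal cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:} Baryshnikov and Pemantle found the asymptotics of the coefficients of a generating function at a quadratic singularity, in directions bounded away from the boundary of the normal cone. We remove this restriction. In every dimension, and for every real power of the denominator, we obtain a complete expansion that is uniform across the boundary. For singularities of any degree we find the scaling window at each regular obstructed direction. As an application, the edge probabilities of cube groves near the arctic circle are given by the density of the Airy point process.

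\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $F=P/Q^s=\sum a_\rr\ZZ^\rr$ be a generating function in $d\ge3$ variables. Suppose that its domain of convergence reaches a point $\ZZ_*$ where, in logarithmic coordinates, the leading part of $Q$ is a Lorentzian quadratic $\qt$. Baryshnikov and Pemantle \cite[Theorem 3.7]{BP} showed that this point contributes to $a_\rr$ a multiple of
\[ \ZZ_*^{-\rr}\,\qt^*(\rr)^{\nu-1},\qquad \nu:=s+1-d/2, \]
where $\qt^*$ is the dual quadratic. Their theorem requires $\rr$ to stay in a compact subcone of the interior of the normal cone. Their Theorem 3.9 allows one more smooth factor in the denominator, with a similar restriction.

The excluded directions are called \emph{obstructed}. They are where the formulae become singular, and in tiling problems they include the arctic circle. Question 3 in \cite[Section 7]{BP} asks for limit theorems in scaling windows around them.

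Our main result, Theorem~\ref{th:A}, answers this question completely in the setting of \cite[Theorem 3.7]{BP}. It assumes only that the critical point is isolated, as is already assumed there. Each boundary direction has an integer $k\ge2$ and a constant $c\neq0$ attached to it. The window has width $|\rr|^{1/k}$, and in it the function $x_+^{\nu-1}/\Gamma(\nu)$ is replaced by
\begin{equation}\label{eq:Psi}
\Psi_\nu(x):=\frac1{2\pi i}\int_\gamma e^{cV^k+xV}\,V^{-\nu}\,dV .
\end{equation}
The contour $\gamma$ runs up the imaginary axis and passes to the right of $0$. If necessary, its ends are bent slightly so that $\Re cV^k\to-\infty$. When $k=2$, the profile $\Psi_\nu$ is a Gaussian average of the singularity. When $k=3$, $c>0$ and $\nu=1/2$, it is a rescaled square of the Airy function. The expansion holds to all orders on a fixed neighborhood of the boundary direction.

Theorem~\ref{th:B} gives the window for singularities of any degree, with any number of factors, at obstructed directions satisfying a curvature condition. In the setting of \cite[Theorem 3.9]{BP} it applies to all obstructed directions but three. We treat those three in Theorem~\ref{th:C}, but only under an additional hypothesis.

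\subsection{Methods and organization}

In an obstructed direction, the chain of integration cannot be pushed down along a certain line through the singular point. We cut a conic neighborhood of this line into slices and apply stationary phase on each slice. A one-dimensional integral remains, and it gives the window. At a quadratic point there is also an exact normal form, which reduces the Cauchy integral to a sequence of moments. The moments are homogeneous in $|\rr|$ and entire in $s$, so the leading term in the window determines them exactly.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:results} states the results and Section~\ref{sec:appl} applies them. Sections~\ref{sec:B} and~\ref{sec:A} contain the proofs.

\subsection{Comparison with other techniques}

The theory of \cite{BP}, which rests on \cite{ABG}, is presented in \cite{PWM}. It has been applied to further arctic curves in \cite{KP,Geo} and sharpened in the presence of a lacuna in \cite{BMP}. These works do not treat the boundary window. Uniform formulae are known at smooth points \cite{Lla}, and Gaussian windows at transverse multiple points \cite{PW2}. Windows are also known in particular models. Examples are the Aztec diamond, where Johansson \cite{Joh} proved much more by determinantal methods, and lattice wave equations \cite{Sch,ST}.

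Our tools are classical. We use the deformations of \cite{ABG,BP}, complex stationary phase \cite{MS,Hor}, Levinson's normal form \cite{Lev}, and Bleistein's integration by parts \cite{Ble}. Lladser \cite{Lla} used Levinson's form for smooth points.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Cones of hyperbolicity}

Let $F=P\prod_jQ_j^{-s_j}$, where $P$ is analytic, the $Q_j$ are Laurent polynomials and the $s_j$ are real. Let $\sum a_\rr\ZZ^\rr$ be its expansion on a component $B$ of the complement of the amoeba of $\prod Q_j$. Fix a point $\ZZ_*$ whose log-modulus $\xx_*$ lies on $\partial B$, and a vector $\eb$ with $\xx_*-\ee\eb\in B$ for small $\ee>0$. Put
\[ f(\zz):=F(\ZZ_*e^{-\zz})=p\prod_jq_j^{-s_j},\qquad g:=\prod_jq_j . \]
The sign of $\zz$ is opposite to that in \cite{BP}. Then
\begin{equation}\label{eq:H}
g(i\yy+\ee\eb)\ne0\qquad\mbox{for real $\yy$ and small $\ee>0$.}
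\end{equation}
Our local results use only the germs of $p$ and the $q_j$ at $0$, and \eqref{eq:H} for small $\yy$. Factors that do not vanish at $0$ are then absorbed into $p$. A tilde denotes the leading homogeneous part at $0$, and $m$ is the degree of $\tilde f=\tilde p\prod\qt_j^{-s_j}$.

\begin{pr}[{\cite[Lemmas 8.7.2--8.7.4]{Hor}}; compare {\cite[Section 2.4]{BP}}]\label{pr:hyp}
Let $G$ be holomorphic near $i\yy_0$, with $G(i\yy+\ee\eb)\ne0$ for all real $\yy$ near $\yy_0$ and all small $\ee>0$. Then the leading homogeneous part of $G$ at $i\yy_0$, of degree $\mu$ say, is hyperbolic in direction $\eb$. The component of $\eb$ in the complement of its real zero set is an open convex cone. For $\xx$ small in any fixed closed subcone, and $\yy$ near $\yy_0$, we have $|G(\xx+i\yy)|\ge C^{-1}|\xx|^\mu$.
\end{pr}

Let $K(\yy)$ and $\tilde K(\yy)$ be the cones obtained for $g$ and for $\tilde g$ at $i\yy$. The lower bound shows that a compact subset of $K(\yy)$ lies in $K(\yy')$ for all nearby $\yy'$, and likewise for $\tilde K$. The \textbf{normal cone} is the dual cone $K(0)^*$.

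Fix $\ro\ne0$. A point $\yy$ is \textbf{critical} if $\ro\in K(\yy)^*$. A real vector $\xi\ne0$ \textbf{obstructs} $\ro$ if $\ro\in\tilde K(\xi)^*$. As in \cite[Hypotheses 3.1]{BP}, we assume throughout that
\begin{equation}\label{eq:iso}
\mbox{$0$ is an isolated critical point for $\ro$.}
\end{equation}
We write $\rr=n\rh$, where $n\to\infty$ and $\rh$ lies in a small neighborhood of $\ro$.

\subsection{Local contributions}

A partition of unity gives a smooth vector field $\eta(\yy)\in K(\yy)$ with $\ro\cdot\eta<0$ outside any given neighborhood of the critical set. For small $\varrho$, take such a field with $\ro\cdot\eta<0$ on $|\yy|=\varrho$. For small $\ee$, define
\[ \con(\rr):=(2\pi i)^{-d}\int_\CC e^{\rr\cdot\zz}f(\zz)\,d\zz,\qquad \CC:=\{i\yy+\ee\eta(\yy):|\yy|\le\varrho\}. \]
By Proposition~\ref{pr:hyp} and convexity, a different choice of $\CC$ changes this by an exponentially small amount.

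Suppose that the torus over $\xx_*$ has finitely many critical points $\ZZ_*$. Deforming the Cauchy integral along $\eta$ gives the localization formula of \cite[Theorem 3.3]{BP}:
\begin{equation}\label{eq:loc}
a_\rr=\sum_{\ZZ_*}\ZZ_*^{-\rr}\,\con(\rr)+O(e^{-\rr\cdot\xx_*-\ee n}).
\end{equation}

The next lemma is standard; compare \cite[Theorems 3.1.15 and 8.1.6]{Hor}. For $\varphi\in C_c^\infty(\R^d)$, put $\varphi_N(\xx+i\yy):=\sum_{|\alpha|\le N}\partial^\alpha\varphi(\yy)(-i\xx)^\alpha/\alpha!$.

\begin{lem}[boundary values]\label{lem:stokes}
Let $\eta$ be a smooth real vector field. Suppose that $h$ is holomorphic and $O((\theta+\theta')^{-M})$ at the points $i\yy+\theta\eta(\yy)+\theta'\eb$, for $\yy$ near ${\rm supp}\,\varphi$ and $(\theta,\theta')\in[0,\ee]^2\setminus\{0\}$. Then the distribution $h(i\yy+0):=\lim_{\theta'\downarrow0}h(i\yy+\theta'\eb)$ exists. For $N\ge M$,
\[ \Big|\langle h(i\yy+0),\varphi e^{i\rr\cdot\yy}\rangle-i^{-d}\!\!\int_{i\yy+\ee\eta(\yy)}\!\!\varphi_Ne^{\rr\cdot\zz}h\,d\zz\Big|\le C\|\varphi\|_{C^{N+1}}\sup_{\yy\in{\rm supp}\,d\varphi}\int_0^\ee\theta^{N-M}e^{\theta\rr\cdot\eta(\yy)}d\theta . \]
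\end{lem}

\pf The form $\bar\partial\varphi_N$ is $O(|\xx|^N)$ and is supported over ${\rm supp}\,d\varphi$. Apply Stokes' theorem to $\varphi_Ne^{\rr\cdot\zz}h(\zz+\theta'\eb)\,d\zz$ on the chain $(\yy,\theta)\mapsto i\yy+\theta\eta(\yy)$, and let $\theta'\downarrow0$. $\Cox$

\medskip
For constant $\eta$, the same identity shows that the limit may be taken along $\eta$ instead of $\eb$. If $\ro\cdot\eta<0$ on ${\rm supp}\,\varphi$, the pairing is $O(n^{-\infty})$. If $\chi$ is a cutoff with small support, equal to $1$ near $0$, the lemma gives
\begin{equation}\label{eq:cut}
\con(\rr)=(2\pi)^{-d}\langle f(i\yy+0),\chi e^{i\rr\cdot\yy}\rangle+O(n^{-\infty}).
\end{equation}
We write $E(\rr):=(2\pi)^{-d}\int e^{i\rr\cdot\yy}\tilde f(i\yy+0)\,d\yy$ for the homogeneous model. It is a tempered distribution, and in non-obstructed directions it is the leading term found in \cite{BP}.

\subsection{Regular directions}

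\begin{defn}\label{def:reg}
The direction $\ro$ is \textbf{regular} if the vectors obstructing it are the nonzero multiples of a single vector $\xi$, and the following hold.
\begin{enumerate}
\item The $\qt_j$ that vanish at $\xi$, say $\qt_1,\dots,\qt_l$, have independent differentials there. Let $N_j$ be these differentials, normalized by $N_j\cdot\eb=1$.
\item $\ro=\sum_{j\le l}\mu_j^0N_j$ with every $\mu_j^0>0$.
\item For a fixed real linear form $v$ with $v(\xi)=1$, the critical point $\xi$ of $\ro\cdot\zz$ on $\{\qt_1=\dots=\qt_l=0,\ v=1\}$ is nondegenerate.
\end{enumerate}
\end{defn}

Apply the implicit function theorem to the functions $t^{-\deg\qt_j}q_j(t\zz)$. It gives a holomorphic family $\zz(t,\rh)$ of critical points of $\rh\cdot\zz$ on $\{q_1=\dots=q_l=0,\ v=t\}$, with $\zz(t,\ro)=t\xi+O(t^2)$. Put $\phi(t,\rh):=\rh\cdot\zz(t,\rh)$. Then $\phi(0,\rh)=0$ and $\nabla_{\rh}\phi=\zz(t,\rh)$. Euler's identity gives $\ro\cdot\xi=0$, so $\phi(t,\ro)=O(t^2)$. The following lemma, proved in Section~\ref{ss:slice}, defines $k$ and $c$.

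\begin{lem}\label{lem:k}
There are $k\ge2$ and $c\ne0$ with $\phi(t,\ro)=ct^k+O(t^{k+1})$. Moreover $\Re c(\pm i)^k\le0$.
\end{lem}

\section{Results}\label{sec:results}

\subsection{Quadratic points}\label{ss:quad}

Let $f=pq^{-s}$ and $d\ge3$, where $\qt$ is a real quadratic form of signature $(1,d-1)$, positive on $K(0)$. Let $A$ be its matrix. Then $\qt^*$ has matrix $A^{-1}$, and we put $|M|:=|\det A|^{-1/2}$. Riesz's formula \cite[Section 6.4]{BP} says that if $p(0)\neq0$, then inside the normal cone
\begin{equation}\label{eq:riesz}
E(\rr)=p(0)\,C_s\frac{(\qt^*(\rr)/4)^{\nu-1}}{\Gamma(\nu)},\qquad C_s:=\frac{|M|}{2(4\pi)^{d/2-1}\Gamma(s)} .
\end{equation}
Outside the cone, $E=0$.

Let $\ro$ be any nonzero vector on the boundary of the normal cone. There are real linear coordinates $(u,v,w)$, with $w\in\R^{d-2}$, in which
\[ \qt=uv-w^2,\qquad \ro\cdot\zz=u,\qquad d\zz=\tfrac12|M|\,du\,dv\,dw . \]
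Here $w^2:=\sum w_j^2$. We see that $\ro$ is regular, with $l=1$ and $\xi=(0,1,0)$. Invariantly, $\xi$ solves $\nabla\qt(\xi)=\ro$. Viewing $v$ as a dual vector, we have $\qt^*(\ro+\delta v)=4\delta$.

Let $q^{(j)}$ be the part of $q$ of degree $j$. Substituting $\zz(t,\ro)$ into $q=0$ gives
\begin{equation}\label{eq:c}
\phi(t,\ro)=\begin{cases}-q^{(3)}(\xi)\,t^2+O(t^3)&\mbox{in general,}\\ -q^{(4)}(\xi)\,t^3+O(t^5)&\mbox{if $q$ is even.}\end{cases}
\end{equation}

\begin{thm}[uniform expansion across the boundary]\label{th:A}
Let $s$ be real, and let $\ro$ be a boundary direction satisfying \eqref{eq:iso}. There are $\ee>0$ and a neighborhood of $\ro$ on which, uniformly in $\rh$,
\[ \con(n\rh)=C_s\,n^{\nu-1}\sum_{j=0}^{k-1}\frac{A_j(n,\rh)}{2\pi i}\int_\gamma e^{n\psi(V)}V^{j-\nu}\,dV+O(e^{-\ee n}). \]
Here
\[ \psi(V)=cV^k+c_{k-1}(\rh)V^{k-1}+\dots+c_1(\rh)V . \]
The $c_j$ are analytic and vanish at $\ro$, and $c_1=\frac14\qt^*(\rh)(1+O(|\rh-\ro|))$. Each $A_j$ has a uniform asymptotic expansion $\sum_{i\ge0}A_{ji}(\rh)n^{-i}$ with analytic coefficients, and $A_{00}(\ro)=p(0)$.
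\end{thm}

Interior directions are covered by \cite[Theorem 3.7]{BP}, and in exterior directions the point is not critical. So Theorem~\ref{th:A} supplies all the remaining directions.

\begin{cor}[the window]\label{cor:A}
Put $x:=\qt^*(\rr)/(4n^{1+1/k})$.
\begin{enumerate}
\item If $\rr=n\ro+O(n^{1/k})$, then
\[ \con(\rr)=C_s\,n^{(\nu-1)(1+1/k)}\big[p(0)\Psi_\nu(x)+O(n^{-1/k})\big]. \]
\item Let $k=2$ and $\Re c>0$. If $\rh\to\ro$ in any manner with $x$ bounded below, the same formula holds with error $o((1+|x|)^{\nu-1})$ in the bracket. If $p(0)C_s/\Gamma(\nu)\neq0$, then $\con\sim E$ when $x\to+\infty$, and there is no bounded interval of $x$ throughout which $\con\sim E$.
\end{enumerate}
\end{cor}

\pf Substitute $V=n^{-1/k}V'$. In (1), the terms with $j\ge1$ and the terms $c_jV^j$ with $j\ge2$ contribute $O(n^{-1/k})$.

In (2), the two integrals are $n^{(\nu-1-j)/2}\Psi_{\nu-j}(\sqrt n\,c_1)$, and $\sqrt n\,c_1=x(1+o(1))$. Bend $\gamma$ to the left. Watson's lemma then gives $\Psi_\mu(x)=x^{\mu-1}(1/\Gamma(\mu)+O(|x|^{-2}))$ as $x\to\infty$ in a sector about the positive axis, which proves the estimates. Finally, $\Psi_\nu$ is entire and tends to $0$ at $-\infty$. It therefore agrees with $x^{\nu-1}/\Gamma(\nu)$ on no interval. $\Cox$

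\medskip
In the generic case (2), then, the formula of \cite{BP} persists down to distance $\gg|\rr|^{1/2}$ from the boundary, and this range is sharp.

\subsection{Singularities of any degree}

Return to a general $f$ and a regular direction $\ro$. Put
\[ \nu:=-m-\sum_{j\le l}s_j-\frac{d-1-l}2,\qquad \omega:=n^{1/k-1}. \]
At a quadratic point with $p(0)\ne0$, this is the same $\nu$ as before. Below, f.p.\ denotes Hadamard's finite part at $0$, and the integrals are oscillatory at infinity.

\begin{thm}[window at a regular direction]\label{th:B}
Let $\ro$ be regular and satisfy \eqref{eq:iso}. There are a polynomial $R$ and constants $b_\pm$ with the following property. Put
\[ S_\omega(\delta):=\sum_\pm b_\pm\,\fp e^{\pm i\delta\lambda+c(\pm i\omega\lambda)^k}\lambda^{-\nu}\,d\lambda . \]
As $\delta\to0$ from either side,
\begin{equation}\label{eq:B1}
E(\ro+\delta v)=R(0,\delta v)+S_0(\delta)+o(|\delta|^{\nu-1}).
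\end{equation}
Uniformly for $\rr'=O(\omega)$,
\begin{equation}\label{eq:B2}
n^{d+m}\con(n(\ro+\rr'))=R(1/n,\rr')+S_\omega(\rr'\cdot\xi)+O(\omega^{\nu-1}n^{-1/k}\log n).
\end{equation}
The logarithm may be omitted when $\nu$ is not an integer.
\end{thm}

Thus the singular part $S_0$ of the homogeneous model is convolved with a rescaled copy of $\Psi_0$. For real $c$, this kernel is a Gaussian when $k=2$ and an Airy function when $k=3$.

\begin{cor}\label{cor:B}
Suppose that $\nu<2$, that $\nu\notin\{0,-1,\dots\}$, and that
\[ E(\ro+\delta v)=E_0+b\,\delta_+^{\nu-1}/\Gamma(\nu)+o(|\delta|^{\nu-1}). \]
Then, for $\rr'=O(\omega)$,
\[ n^{d+m}\con(n(\ro+\rr'))=E_0+b\,\omega^{\nu-1}\Psi_\nu(\rr'\cdot\xi/\omega)+o(\omega^{\nu-1}). \]
If $1<\nu<2$, the error is $O(\omega+\omega^{\nu-1}n^{-1/k})$.
\end{cor}

\pf For $\nu\ne1$ we have $S_0(\delta)=\Gamma(1-\nu)\sum b_\pm(\mp i\delta)^{\nu-1}$. The values on the two sides of $0$ determine $b_\pm$, so \eqref{eq:B1} forces $b_\pm=b(\pm i)^{-\nu}/2\pi$. The two finite parts in $S_\omega$ then combine into the integral over $\gamma$. If $\nu>1$ then $R(0,0)=E_0$, and if $\nu<1$ constants are negligible.

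For $\nu=1$, up to a constant,
\[ S_0=-(b_++b_-)\log|\delta|+\tfrac{i\pi}2(b_+-b_-)\,{\rm sgn}\,\delta . \]
So $b_\pm=\pm b/(2\pi i)$ and $R(0,0)=E_0+b/2$. The indentation of $\gamma$ accounts for the term $b/2$. $\Cox$

\subsection{A cone and a plane}\label{ss:plane}

Take the setting of \cite[Theorem 3.9]{BP}. Thus $d=3$, $f=p/(qh)$ and $p(0)\ne0$, and the plane $\tilde h=0$ cuts the cone $\qt=0$ in two real lines. In suitable coordinates, $\qt=uv-w^2$ and $\tilde h=w$. The function $E$ is bounded.

Projectively, the obstructed directions are the dual conic and the two segments tangent to it from the vertex $w$. The points of tangency are $u$ and $v$. Every other point of the conic is regular, with $l=1$ and $\nu=3/2$. Every interior point of the segments is regular, with $l=2$ and $\nu=1$. Theorem~\ref{th:B} therefore leaves only three directions.

\begin{thm}[the three remaining directions]\label{th:C}
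Let $\ro$ be one of $u,v,w$. Suppose that ${\rm dist}(i\yy,\{qh=0\})\ge\ee|\yy|^2$ for small real $\yy$. Then there is a complex quadratic form $\Sigma$, with positive definite real part, such that for $\rr=n\ro+O(n^{1/2})$,
\[ \con(\rr)=(E*G_n)(\rr)+O(n^{-1/2}),\qquad G_n(\rr):=(2\pi)^{-3}\int e^{i\rr\cdot\yy-n\Sigma(\yy)}\,d\yy . \]
\end{thm}

\section{Two applications}\label{sec:appl}

Three of the five examples in \cite{BP} involve the family
\[ Q_\theta:=\prod_{j=1}^3(1-Z_j)\cdot\Big(\sum_{j=1}^3\frac1{1-Z_j}-\theta\Big),\qquad\theta\le\frac32 . \]
It has no zeros in the open unit polydisk, where $\Re(1-Z_j)^{-1}>1/2$. At $\ZZ_*=(1,1,1)$ we have $\qt=z_1z_2+z_1z_3+z_2z_3$ and $|M|=2$, and
\[ \qt^*=\Delta(\rr):=2(r_1r_2+r_1r_3+r_2r_3)-r_1^2-r_2^2-r_3^2 . \]
If $\Delta(\ro)=0$ and $\ro=(r_1,r_2,r_3)=\nabla\qt(\xi)$, then
\[ \xi_1\xi_2\xi_3=-r_1r_2r_3,\qquad \xi_1+\xi_2+\xi_3=(r_1+r_2+r_3)/2 . \]

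The zeros of $Q_\theta$ on the unit torus include the three circles $Z_i=Z_j=1$. Away from $(1,1,1)$ these consist of smooth points, whose logarithmic normals are the permutations of $(1,1,0)$. For $\theta<3/2$ there are no other zeros on the torus.

\subsection{Friedrichs--Lewy--Szeg\H o polynomials and multiset permutations}

These are the cases $\theta=0$ and $\theta=1$; see \cite[Sections 4.4 and 4.5]{BP}.

\begin{thm}
Let $\theta<3/2$ and $s>1/2$, and let ${\cal G}$ be a standard normal random variable. Let $\rr\to\infty$ in a compact subcone of the open positive orthant, with $\Delta(\rr)\ge-C|\rr|^{3/2}$. Then, uniformly,
\[ [\ZZ^\rr]\,Q_\theta^{-s}\sim\frac{4^{1-s}}{\sqrt\pi\,\Gamma(s)\Gamma(s-\frac12)}\;{\mathbb E}\Big(\Delta(\rr)+4\sqrt{(3-2\theta)r_1r_2r_3}\;{\cal G}\Big)_+^{s-3/2}. \]
\end{thm}

\pf Passing to a subsequence, we may assume that $\rr/|\rr|\to\ro$. The only critical point on the torus is $(1,1,1)$. If $\Delta(\ro)>0$, use \cite[Theorem 3.7]{BP}.

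Suppose that $\Delta(\ro)=0$. On the cone $\qt=0$ we have $q^{(3)}=(\frac32-\theta)z_1z_2z_3$. By \eqref{eq:c}, $k=2$ and $c=(\frac32-\theta)r_1r_2r_3>0$, evaluated at $\ro$. Hence $\Psi_\nu(x)={\mathbb E}(x+\sqrt{2c}\,{\cal G})_+^{\nu-1}/\Gamma(\nu)$. Now apply Corollary~\ref{cor:A}(2) and \eqref{eq:loc}. $\Cox$

\subsection{Cube groves}

The edge probabilities of uniform cube groves are the coefficients $a_\rr$ of $Z_3^2/((1-Z_3)Q_{3/2})$; see \cite{PS} and \cite[Section 4.2]{BP}. The arctic circle is $\Delta=0$. Let
\[ \rho_{\Ai}(x):=\int_x^\infty\Ai(t)^2\,dt=\Ai'(x)^2-x\,\Ai(x)^2 \]
be the density of the Airy point process.

\begin{thm}\label{th:grove}
Let $\ro$ have positive coordinates and $\Delta(\ro)=0$. For $\rr=n\ro+O(n^{1/3})$, put $L:=\big(r_1r_2r_3(r_1+r_2+r_3)/2\big)^{1/3}$. Then
\[ a_\rr={\bf 1}_{\{r_3>r_1+r_2\}}+\frac{2\sqrt L}{r_1+r_2-r_3}\;\rho_{\Ai}\Big(-\frac{\Delta(\rr)}{4L}\Big)+O(n^{-2/3}). \]
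The middle term has order $n^{-1/3}$.
\end{thm}

\pf We first locate the critical points. Let $\ZZ\ne(1,1,1)$ be a pole on the unit torus. If some $Z_j=1$, the logarithmic normals of the factors vanishing at $\ZZ$ have a common zero coordinate, so $\ZZ$ is not critical. Otherwise $\sum t_j=0$, where $t_j:=\cot(\frac12\arg Z_j)$, and the normal is $(1+t_j^2)_j$. At this vector $\Delta=3+2\sum t_j^2>0$. So $(1,1,1)$ is the only critical point, and $\ro$ is regular by Section~\ref{ss:plane}.

Up to an exponential factor, $q$ is the even function $4\prod\sinh(z_j/2)\sum\coth(z_j/2)$. On the cone, its quartic part is $z_1z_2z_3(z_1+z_2+z_3)/12$. By \eqref{eq:c}, $k=3$ and $12c=L_0^3$, where $L_0$ is $L$ evaluated at $\ro$.

Integrating \eqref{eq:riesz} in $r_3$ gives
\[ E=\frac1\pi\arccos\frac{r_1+r_2-r_3}{2\sqrt{r_1r_2}}, \]
with the argument truncated to $[-1,1]$. Let $D$ be the value of $r_1+r_2-r_3$ at $\ro$. Since $\Delta=4r_1r_2-(r_1+r_2-r_3)^2$, we have $D\neq0$. Corollary~\ref{cor:B} applies with $\nu=3/2$, $E_0={\bf 1}_{\{D<0\}}$ and $b=1/(\sqrt\pi D)$.

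Multiply two copies of the Airy integral and integrate out the difference of the variables. This gives the classical identity
\[ \Ai(x)^2=\frac1{2\sqrt\pi}\cdot\frac1{2\pi i}\int_\gamma e^{V^3/12-xV}V^{-1/2}\,dV . \]
Integrating in $x$, we find $\Psi_{3/2}(x)=2\sqrt{\pi L_0}\,\rho_{\Ai}(-x/L_0)$. Finally, $\rr'\cdot\xi/\omega=\Delta(\rr)/(4n^{4/3})+O(n^{-2/3})$ and $L=L_0n^{4/3}(1+O(n^{-2/3}))$. $\Cox$

\section{Rescaling and stationary phase}\label{sec:B}

This section proves Lemma~\ref{lem:k} and Theorem~\ref{th:B}.

\subsection{Removing the non-obstructing directions}

Put $f_t(\zz):=t^{-m}f(t\zz)$ for $t>0$, and $f_0:=\tilde f$. Define $g_t$ and $q_{j,t}$ in the same way, using their own degrees. These last two are holomorphic in $(\zz,t)$.

\begin{lem}\label{lem:unif}
Fix $\yy_0\in\R^d$ and a closed subcone of $\tilde K(\yy_0)$. For each $j$ there is an $M$ with $\partial_t^jf_t(\xx+i\yy)=O(|\xx|^{-M})$. This holds uniformly for small $\xx\ne0$ in the subcone, $\yy$ near $\yy_0$, and small $t\ge0$.
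\end{lem}

\pf Let $J$ be a multiple of $4$ exceeding $\deg\tilde g$, and put $G(\zz,\vartheta):=g_{\vartheta^J}(\zz)$. For imaginary $\vartheta$ we have $\vartheta^J\ge0$. So $G$ satisfies the hypothesis of Proposition~\ref{pr:hyp} in direction $(\eb,0)$, by \eqref{eq:H} and the hyperbolicity of $\tilde g$. Its leading part at $(i\yy_0,0)$ is that of $\tilde g$ at $i\yy_0$. Hence $|g_t(\xx+i\yy)|\ge C^{-1}|\xx|^\mu$. The factors $q_{j,t}$ are bounded above, so each obeys such a lower bound, and the lemma follows. $\Cox$

\medskip
By Lemma~\ref{lem:stokes}, $D_t:=f_t(i\yy+0)$ is a smooth family of distributions for $t\ge0$. Rescaling \eqref{eq:cut} gives
\[ n^{d+m}\con(n\rh)=I(1/n,\rh)+O(n^{-\infty}),\qquad I(\tau,\rh):=(2\pi)^{-d}\langle D_\tau,\chi(\tau\yy)e^{i\rh\cdot\yy}\rangle . \]
Also $I(0,\cdot)=E$ as distributions.

Write $\yy=\pm\lambda(\xi+\zeta)$, with $\lambda>0$ and $\zeta\in\ker v$. Let $\alpha(\lambda)$ be smooth, equal to $0$ for $\lambda\le1$ and to $1$ for $\lambda\ge2$. Let $\beta(\zeta)$ be a cutoff with small support, equal to $1$ near $0$. The function $\alpha\beta$ lives on two narrow sectors about $\pm\xi$. Choose $\chi$ so that on these sectors $\chi(\yy)=\chi_1(\lambda)$, where $\chi_1$ has small support. Split $I$ according to $1=\alpha\beta+(1-\alpha\beta)$.

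\emph{The part with $1-\alpha\beta$ is smooth in $(\tau,\rh)$, up to and including $\tau=0$.} To see this, decompose it dyadically. The piece where $\yy$ is bounded is smooth. The piece where $|\yy|\approx T=2^j$ equals
\[ T^{d+m}\langle D_{T\tau},\varphi\,e^{iT\rh\cdot\yy}\rangle . \]
Here $\varphi$ is bounded in $C^\infty$, vanishes unless $T\tau$ is small, and is supported in a fixed compact set of non-obstructing vectors. Near each such vector, choose $\eta\in\tilde K$ with $\ro\cdot\eta<0$. By Lemmas~\ref{lem:stokes} and~\ref{lem:unif}, the piece and all its $(\tau,\rh)$-derivatives are $O(T^{-\infty})$. The claim follows by summation.

\subsection{The slices}\label{ss:slice}

Put $\eta:=\eb-v(\eb)\xi$. Then $v(\eta)=0$ and $N_j\cdot\eta=1$, so $\eta\in\tilde K(\pm\xi)$. We take boundary values along $\eta$, which is tangent to the slices $v={\rm const}$. Up to a constant factor, the two sectors contribute
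\[ \int_0^\infty\alpha(\lambda)\chi_1(\tau\lambda)\,\lambda^{d+m-1}J_\pm(\tau\lambda,\rh,\lambda)\,d\lambda , \]
where
\[ J_\pm(t,\rh,\lambda):=\int\beta(\zeta)f_t(\zz+0\eta)\,e^{\lambda\rh\cdot\zz}\,d\zeta,\qquad\zz=\pm i(\xi+\zeta). \]

Near $(\zz,t)=(\pm i\xi,0)$, Weierstrass preparation writes each $q_{j,t}$ with $j\le l$ as a unit times a function $\ell_j$ satisfying $\ell_j(\zz+\ee\eta)=\ell_j(\zz)+\ee$. At the base point, $d_\zz\ell_j=N_j$. For imaginary $\zz$ and $t\ge0$ we have $\Re\ell_j\ge0$. Otherwise $\zz-\ell_j\eta$ would be a zero of $g_t$ whose real part is a small positive multiple of $\eta$, and the proof of Lemma~\ref{lem:unif} excludes this.

Thus $f_t=a\prod_{j\le l}\ell_j^{-s_j}$ with $a$ holomorphic. For $\Re\ell>0$ and every real $s$,
\[ \ell^{-s}=\lambda^s\big\langle\mu_+^{s-1}/\Gamma(s),\,e^{-\lambda\mu\ell}\big\rangle , \]
where $\mu_+^{s-1}/\Gamma(s)$ is the usual tempered distribution. Therefore
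\[ J_\pm=\lambda^{s_1+\dots+s_l}\Big\langle\prod_{j\le l}\frac{(\mu_j)_+^{s_j-1}}{\Gamma(s_j)},\ \int\beta a\,e^{\lambda\Theta}\,d\zeta\Big\rangle,\qquad\Theta:=\rh\cdot\zz-\sum_{j\le l}\mu_j\ell_j . \]
On the closed orthant $\mu\ge0$ we have $\Re\Theta\le0$.

The $N_j$ are independent on $\ker v$. So outside a given neighborhood of $\mu^0$ we have $|\nabla_\zeta\Theta|\ge C^{-1}(1+|\mu|)$, provided that ${\rm supp}\,\beta$, $t$ and $\rh-\ro$ are small. There the inner integral and its $\mu$-derivatives are $O((\lambda(1+|\mu|))^{-\infty})$, by integration by parts. This justifies the passage to the boundary value, and it shows that only $\mu$ near $\mu^0$ matters.

By Definition~\ref{def:reg}, when $t=0$ and $\rh=\ro$ the phase $\Theta$ has a nondegenerate critical point at $(\zeta,\mu)=(0,\mu^0)$. For nearby parameters it has a complex critical point $X(t,\rh)$. This point corresponds to $\zz(\pm it,\rh)/t$, and the critical value is $\phi(\pm it,\rh)/t$.

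We now apply stationary phase for complex phases with parameters \cite[Theorem 7.7.12 and Lemma 7.7.8]{Hor}, in $d-1+l$ variables. We write $t$ as a square, so that $\Re\Theta\le0$ on a full neighborhood in the parameters. The theorem gives the usual expansion, with the phase and the coefficients evaluated at the complex critical point, and with a uniform remainder:
\begin{equation}\label{eq:sp}
\lambda^{d+m-1}J_\pm=e^{\lambda\phi(\pm it,\rh)/t}\sum_{j<N}b_j^\pm(t,\rh)\lambda^{-\nu-j}+O(\lambda^{-\nu-N}).
\end{equation}
The $b_j^\pm$ are analytic. The lemma gives, for $t>0$,
\begin{equation}\label{eq:ms}
\Re\phi(\pm it,\rh)/t\le-C^{-1}|{\rm Im}\,X(t,\rh)|^2 .
\end{equation}

\noindent{\sc Proof of Lemma~\ref{lem:k}:} Suppose that $\phi(\cdot,\ro)\equiv0$. By \eqref{eq:ms}, the point $\zz(it,\ro)=i\yy$ is imaginary and the multipliers $\mu_j$ are real. They are positive because they are close to $\mu_j^0$.

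Let $N_j(\yy)$ be the differential of $q_j$ at $i\yy$, normalized by $N_j(\yy)\cdot\eta=1$. These forms are real by Proposition~\ref{pr:hyp}. They are close to the $N_j$, so $K(\yy)=\{\xx:N_j(\yy)\cdot\xx>0\mbox{ for all }j\le l\}$. The Lagrange condition says that $\ro-\sum\mu_jN_j(\yy)$ is a multiple of $v$. Pairing with the tangent vector of the curve $\zz(\cdot,\ro)$ shows that the multiple is $\phi'=0$. So $\yy$ is critical for every small $t>0$, contrary to \eqref{eq:iso}.

The inequality $\Re c(\pm i)^k\le0$ follows from \eqref{eq:ms}. $\Cox$

\subsection{Proof of Theorem~\ref{th:B}}

Fix an integer $M\geq\max(\nu,0)+1$. Each $(t,\rh)$-derivative of the remainder in \eqref{eq:sp} grows at most like a power of $\lambda$ that does not depend on $N$. The remainder itself is $O(\lambda^{-\nu-N})$. By interpolation, for large $N$ its derivatives of order at most $M$ are $O(\lambda^{-M-2})$. Its contribution to $I$ is therefore of class $C^M$ in $(\tau,\rh)$.

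Replacing $\int\alpha(\lambda)\cdots$ by a finite part changes each remaining term by a smooth function of $(\tau,\rh)$. Absorbing constants into the $b_j^\pm$, we obtain
\begin{equation}\label{eq:I}
I=R_1(\tau,\rh)+\sum_{\pm,\ j<N}\fp\chi_1(\tau\lambda)\,b_j^\pm(\tau\lambda,\rh)\,e^{\phi(\pm i\tau\lambda,\rh)/\tau}\lambda^{-\nu-j}\,d\lambda ,
\end{equation}
with $R_1\in C^M$. Let $R$ be the Taylor polynomial of $R_1$ at $(0,\ro)$ of degree $M-1$. Put $b_\pm:=b_0^\pm(0,\ro)$.

At $\tau=0$ and $\rh=\ro+\delta v$, the exponent is $\pm i\lambda(\delta+O(\delta^2))$. The terms with $j=0$ give $S_0(\delta)+o(|\delta|^{\nu-1})$, and the others are $o(|\delta|^{\nu-1})$. This proves \eqref{eq:B1}.

For \eqref{eq:B2}, put $h:=n^{-1/k}$, so that $\tau=h^k$ and $\omega=h^{k-1}$. Write $\rr'=\omega\rr''$ with $\rr''$ bounded, and substitute $\lambda=y/\omega$. For non-integer $\nu$, the $j$th term of \eqref{eq:I} becomes $\omega^{\nu+j-1}$ times
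\begin{equation}\label{eq:scaled}
\fp\chi_1(hy)\,b_j^\pm(hy,\rh)\exp\big(h^{-k}\phi(\pm ihy,\ro+h^{k-1}\rr'')\big)\,y^{-\nu-j}\,dy .
\end{equation}
The exponent extends smoothly to $h=0$, where it equals $c(\pm iy)^k\pm iy\,\rr''\cdot\xi$. Its real part is nonpositive by \eqref{eq:ms}.

On the support of $\chi_1(hy)$, the $i$th $y$-derivative of the exponent is $O(y^{k-i})$ for $y\geq1$. Its first derivative is at least $C^{-1}y^{k-1}$ in modulus for large $y$. Both bounds are uniform in $h$. Differentiation in $h$ costs only a power of $y$. Repeated integration by parts therefore shows that \eqref{eq:scaled} is a $C^1$ function of $h\ge0$, uniformly in $\rr''$.

Hence the terms with $j=0$ sum to $S_\omega(\rr'\cdot\xi)+O(\omega^{\nu-1}h)$. The others are $O(\omega^\nu)$, and so is $R_1-R$. Since $\omega\le h$, this proves \eqref{eq:B2} for non-integer $\nu$.

For integer $\nu$, rescaling a finite part may add $\log\omega$ times a Taylor coefficient at $y=0$. That coefficient is smooth in $h$, and for $j=0$ its value at $h=0$ is the one that arises in rescaling $S_\omega$. The errors are thus multiplied by at most $O(\log n)$. $\Cox$

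\section{Evaluation at quadratic points}\label{sec:A}

\subsection{A normal form}

We use the notation of Section~\ref{ss:quad}.

\begin{lem}\label{lem:nf}
There are holomorphic coordinates $\zeta=(U,V,W)$ centered at $0$, depending analytically on $\rh$, in which
\[ q={\rm unit}\cdot(UV-W^2),\qquad\rh\cdot\zz=U+\psi(V). \]
Here $\psi$ is as in Theorem~\ref{th:A}. At $\rh=\ro$ these coordinates are tangent to $(u,v,w)$.
\end{lem}

\pf Replace the coordinate $u$ by $\rh\cdot\zz$. The Morse lemma with parameters, applied in $w$, gives $q=q_1(u,v)-W_1^2$. Applied again to $q_1$, it gives $q=U_1V_1-W_1^2$. These coordinates are centered at $0$, and at $\ro$ they may be taken tangent to $(u,v,w)$.

Now $u$ is a function of $(U_1,V_1)$. So $u=\psi_1(V_1)+U$, where $\psi_1(0)=0$ and $U$ is a unit times $U_1$. At $\ro$, the curve $U_1=W_1=0$ is the branch of $\{q=\partial_wq=0\}$ tangent to $\xi$, which is the curve $\zz(t,\ro)$. By Lemma~\ref{lem:k}, $\psi_1=cV_1^k+O(V_1^{k+1})$ there.

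Levinson's theorem \cite{Lev} says that an analytic family with this property is a polynomial of degree $k$ in a new variable $V(V_1,\rh)$. The leading coefficient is $c$, the other coefficients vanish at $\ro$, and $V=V_1+O(V_1^2)$ at $\ro$. Translate $V$ so that it vanishes with $V_1$; the constant term is then $0$. Since $U_1V_1$ is a unit times $UV$, rescaling $W_1$ gives the stated form.

To first order, $\rh\cdot\zz=U+c_1V$ and $\qt=(1+O(|\rh-\ro|))(UV-W^2)$. Computing the dual form in these coordinates gives the formula for $c_1$. $\Cox$

\medskip
Put $\Phi:=U+\psi(V)$, $q_0:=UV-W^2$ and $\Omega:=(2\pi i)^{-d}e^{n\Phi}q_0^{-s}\,d\zeta$. We keep $\CC$ fixed in the $\zeta$ coordinates, at its position for $\rh=\ro$. It avoids $q_0=0$, and $\Re\Phi<0$ on its boundary. For $\rh$ close to $\ro$, up to an exponentially small error,
\[ \con=\tfrac12|M|\int_\CC a\,\Omega . \]
The amplitude $a(\zeta,\rh)$ is holomorphic and bounded on a fixed polydisk of radius $\varrho_0$, and $a(0,\ro)=p(0)$.

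\subsection{Reducing the amplitude}

Consider the vector fields
\[ X_0=U\partial_U+\tfrac12W\cdot\partial_W,\qquad X_1=V\partial_V+\tfrac12W\cdot\partial_W,\qquad Y_j=W_j\partial_U+\tfrac12V\partial_{W_j}. \]
They send $\Phi$ to $U$, $V\psi'(V)$ and $W_j$ respectively. The first two send $q_0$ to $q_0$ and have divergence $d/2$. The $Y_j$ annihilate $q_0$ and have divergence $0$. So for each of these fields $X$ and each holomorphic $b$,
\begin{equation}\label{eq:ibp}
d\,\iota_X(b\,\Omega)=(n\,b\,X\Phi+Xb+\sigma_Xb)\,\Omega ,
\end{equation}
where $\sigma_X=1-\nu$ for $X_0$ and $X_1$, and $\sigma_X=0$ for the $Y_j$.

Divide $a$ by $U$, then by each $W_j$, then by $V\psi'(V)$. This gives
\[ a=\Pi a+\sum_Xb_X\,X\Phi , \]
where $\Pi a$ is a polynomial in $V$ of degree less than $k$, with $\Pi a(0)=a(0)$. For $\rh$ near $\ro$, the roots of $V\psi'$ lie in $|V|<\varrho_0/4$. So the linear maps $a\mapsto\Pi a$ and $a\mapsto b_X$ are uniformly bounded in the supremum norm $\|\cdot\|_\varrho$ on polydisks of radius $\varrho\in[\varrho_0/2,\varrho_0]$.

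Put $La:=-\sum_X(Xb_X+\sigma_Xb_X)$. Cauchy's estimate gives $\|La\|_{\varrho'}\le C\|a\|_\varrho/(\varrho-\varrho')$. Shrinking the radius in $i$ equal steps, we get
\[ \|L^ia\|_{\varrho_0/2}\le(C_1i)^i\|a\|_{\varrho_0}. \]
The constant $C_1$ does not depend on $\CC$. Choose $\CC$ inside the polydisk of radius $\varrho_0/2$, and so close to the imaginary subspace that $\Re\Phi<1/(2eC_1)$ on it for $\rh$ near $\ro$.

By \eqref{eq:ibp} and Stokes' theorem, $\int_\CC a\,\Omega=\int_\CC(\Pi a+La/n)\,\Omega$ up to a boundary term. Iterate this $N:=\lfloor n/(eC_1)\rfloor$ times. For $i\le N$ we have $n^{-i}\|L^ia\|_{\varrho_0/2}=O(e^{-i})$. So the boundary terms have an exponentially small sum. The last integral is $O(e^{-N}e^{n/(2eC_1)})$, which is also exponentially small. Therefore
\begin{equation}\label{eq:red}
\int_\CC a\,\Omega=\sum_{j<k}A_j\int_\CC V^j\,\Omega+O(e^{-\ee n}),\qquad\sum_{j<k}A_jV^j:=\sum_{i<N}n^{-i}\,\Pi L^ia .
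\end{equation}
The terms with $i\ge i_0$ contribute $O\big(\sum_{i\ge i_0}(C_1i/n)^{i_0}e^{i_0-i}\big)=O(n^{-i_0})$ to $A_j$. This gives the asymptotic expansions of the $A_j$.

\subsection{Proof of Theorem~\ref{th:A}}

Let $\Phi_0:=U+cV^k$ and $\Omega_0$ be $\Phi$ and $\Omega$ at $\rh=\ro$. The field $X_0+X_1/k$ generates the scaling
\[ (U,V,W)\mapsto(tU,\ t^{1/k}V,\ t^{(k+1)/2k}W), \]
which multiplies $\Phi_0$ by $t$ and preserves $\{q_0=0\}$. Extend $\CC$ to an infinite chain $\CC_\infty$ by adding the images of $\partial\CC$ for $t\ge1$. On the added part, $\Re\Phi_0\le-\ee t$ and $|V|^k=O(t)$. So replacing $\CC$ by $\CC_\infty$ in the integrals of $V^j\Omega$ costs an exponentially small error, for $\rh$ near $\ro$.

We claim that for every $j\ge0$,
\begin{equation}\label{eq:mom}
\Lambda_j(n):=\tfrac12|M|\int_{\CC_\infty}V^j\,\Omega_0=C_s\,n^{\nu-1}\frac1{2\pi i}\int_\gamma e^{ncV^k}V^{j-\nu}\,dV .
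\end{equation}
The right side is $C_s\Psi_{\nu-j}(0)\,n^{\kappa_j}$, where $\kappa_j:=\nu-1+(\nu-1-j)/k$. On the left, apply \eqref{eq:ibp} to $X_0+X_1/k$ with $b=V^j$. This gives $n\Lambda_j'(n)=\kappa_j\Lambda_j(n)$. So $\Lambda_j(n)$ is also a constant times $n^{\kappa_j}$, and we need only compare the constants.

Both constants are entire in $s$, because the chains do not depend on $s$. We may therefore assume that $\nu<1$ is real and not an integer. Up to an exponentially small error, $\Lambda_j(n)$ is $\con(n\ro)$ for a germ $p_jq^{-s}$ with $\tilde p_j=v^j$. For this germ the degree is $j-2s$, and the index in Theorem~\ref{th:B} is $\nu-j$. Differentiating \eqref{eq:riesz} $j$ times in $\delta$ gives
\[ E(\ro+\delta v)=C_s\,\delta_+^{\nu-j-1}/\Gamma(\nu-j). \]
Corollary~\ref{cor:B} with $\rr'=0$ now gives
\[ \Lambda_j(n)=n^{2s-d-j}\,\omega^{\nu-j-1}\big(C_s\Psi_{\nu-j}(0)+o(1)\big)=n^{\kappa_j}\big(C_s\Psi_{\nu-j}(0)+o(1)\big). \]
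This proves \eqref{eq:mom}.

Finally, expand $\exp(n\sum_{i<k}c_iV^i)$ in powers of $V$. The series may be integrated term by term over both $\CC_\infty$ and $\gamma$. Indeed, on each of them the integrand decays like $e^{-\ee n|V|^k}$, while the series is dominated by $e^{Cn(1+|V|^{k-1})}$. So \eqref{eq:mom} remains true with $\Omega$ in place of $\Omega_0$ and $\psi(V)$ in place of $cV^k$. Substituting into \eqref{eq:red} proves the theorem. $\Cox$

\subsection{Proof of Theorem~\ref{th:C}}

Take $h$ as a coordinate and apply the Morse lemma in $(u,v)$. This gives a local biholomorphism $\kappa(\zeta)=\zeta+\kappa_2(\zeta)+O(|\zeta|^3)$, with $\kappa_2$ quadratic, such that $q\circ\kappa$ and $h\circ\kappa$ are units times $\qt$ and $\tilde h$. We first show that any such map satisfies
\begin{equation}\label{eq:in}
\Re\kappa_2(\xi)\in\tilde K(\xi)\qquad\mbox{for all real }\xi\ne0 .
\end{equation}
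Suppose that $\qt$ or $\tilde h$ vanishes at $\xi$, with normal $N$ scaled so that $N\cdot\eb=1$. The corresponding factor $q$ or $h$ vanishes at $it\xi+\theta\eb$ for some $\theta=-t^2N\cdot\kappa_2(\xi)+O(t^3)$. By \eqref{eq:H}, $\Re\theta\le0$. By the hypothesis, $|\Re\theta|\ge C^{-1}t^2$. Hence $N\cdot\Re\kappa_2(\xi)>0$, which proves \eqref{eq:in}.

Put $\Sigma:=\ro\cdot\kappa_2$. By \eqref{eq:in}, $\Re\Sigma>0$ at each vector obstructing $\ro$. These vectors fill the line $u=w=0$ if $\ro=u$, and the plane $w=0$ if $\ro=w$. The case $\ro=v$ is symmetric to the first.

Let ${\cal E}$ be the Euler field. In the two cases, compose $\kappa$ with the time-$C$ flow of
\[ u\,{\cal E}+w(2w\partial_u+v\partial_w)\qquad\mbox{or}\qquad w\,{\cal E}. \]
These flows preserve $\qt$ and $\tilde h$ up to units. They add $C(u^2+2w^2)$ or $Cw^2$ to $\Sigma$. For large $C$, the form $\Re\Sigma$ becomes positive definite.

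Near $0$, the set $\kappa^{-1}(i\R^3)$ is a graph $\{i\yy+b(\yy)\}$ with $b=\Re\kappa_2+O(|\yy|^3)$. Consider the chains
\[ \CC_\theta:=\kappa\{i\yy+\theta b(\yy)+\ee\eb:|\yy|\le\varrho\},\qquad0\le\theta\le1 . \]
For small $\varrho$ and $\ee$ they avoid the poles. To check this, divide the argument of $\kappa$ by $|\yy|$. If $\ee/|\yy|$ is small, use \eqref{eq:in} and Proposition~\ref{pr:hyp} for $\tilde g$. Otherwise the real part lies in $K(0)$.

On $\partial\CC_\theta$ we have
\[ \Re\ro\cdot\zz=-(1-\theta)\big(\Re\Sigma(\yy)+O(|\yy|^3)\big)+O(\ee). \]
The chain $\CC_1$ is a graph over $i\R^3$ with real part close to $\ee\eb$. Linear interpolation of vector fields therefore joins it to a chain defining $\con$. During the whole homotopy, $\Re\ro\cdot\zz<0$ on the boundary, except in an arbitrarily thin tube around a small topological sphere in $i\R^3$. By hypothesis that sphere contains no poles, so the boundary can be pushed down inside the tube. Hence $\CC_0$ computes $\con$ up to an exponentially small error.

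Pull back by $\kappa$ and apply Lemma~\ref{lem:stokes}. Up to $O(n^{-\infty})$,
\[ \con(\rr)=(2\pi)^{-3}\langle\tilde f(i\yy+0),\,\varphi_\rr\,e^{i\rr\cdot\yy}\rangle,\qquad\varphi_\rr:=\chi(\yy)\,a(i\yy)\,e^{\rr\cdot(\kappa(i\yy)-i\yy)}, \]
where $a$ is holomorphic and $a(0)=1$. In the Schwartz topology, $\varphi_\rr(\yy/\sqrt n)=e^{-\Sigma(\yy)}+O(n^{-1/2})$. So the inverse Fourier transform of $\varphi_\rr$ differs from $G_n$ by $O(n^{-1/2})$ in $L^1$. Since $E$ is bounded, the theorem follows. $\Cox$

\section{Further questions}

\begin{enumerate}
\item Hypothesis \eqref{eq:iso} fails when a whole curve of critical points passes through the singularity. This happens for cube groves at the three points where the arctic circle touches the triangle. Those directions are not treated here or in \cite{BP}.
\item We have not found the windows in Theorem~\ref{th:C} without its distance hypothesis. For singularities of higher degree, non-regular directions such as cusps of the arctic curve also remain open.
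\item Theorem~\ref{th:grove} concerns one edge at a time. It suggests that the frozen boundary of a cube grove converges to the Airy process, but it does not prove this.
\end{enumerate}

\begin{thebibliography}{PWM}
\bibitem[ABG]{ABG} M. Atiyah, R. Bott and L. G{\aa}rding, Lacunas for hyperbolic differential operators with constant coefficients I, \emph{Acta Math.} 124 (1970), 109--189.
\bibitem[Ble]{Ble} N. Bleistein, Uniform asymptotic expansions of integrals with many nearby stationary points and algebraic singularities, \emph{J. Math. Mech.} 17 (1967), 533--559.
\bibitem[BMP]{BMP} Y. Baryshnikov, S. Melczer and R. Pemantle, Asymptotics of multivariate sequences in the presence of a lacuna, arXiv:1905.04174.
\bibitem[BP]{BP} Y. Baryshnikov and R. Pemantle, Asymptotics of multivariate sequences, part III: quadratic points, arXiv:0810.4898.
\bibitem[Geo]{Geo} T. George, Grove arctic curves from periodic cluster modular transformations, arXiv:1711.00790.
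\bibitem[H\"or]{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem[Joh]{Joh} K. Johansson, The arctic circle boundary and the Airy process, \emph{Ann. Probab.} 33 (2005), 1--30.
\bibitem[KP]{KP} R. Kenyon and R. Pemantle, Double-dimers, the Ising model and the hexahedron recurrence, arXiv:1308.2998.
\bibitem[Lev]{Lev} N. Levinson, Transformation of an analytic function of several variables to a canonical form, \emph{Duke Math. J.} 28 (1961), 345--353.
\bibitem[Lla]{Lla} M. Lladser, Uniform formulae for coefficients of meromorphic functions in two variables, Part I, arXiv:math/0604152.
\bibitem[MS]{MS} A. Melin and J. Sj\"ostrand, Fourier integral operators with complex-valued phase functions, Lecture Notes in Math. 459, Springer, 1975, 120--223.
\bibitem[PS]{PS} T. K. Petersen and D. Speyer, An arctic circle theorem for groves, arXiv:math/0407171.
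\bibitem[PW]{PW2} R. Pemantle and M. C. Wilson, Asymptotics of multivariate sequences II: multiple points of the singular variety, arXiv:math/0406022.
\bibitem[PWM]{PWM} R. Pemantle, M. C. Wilson and S. Melczer, \emph{Analytic Combinatorics in Several Variables}, 2nd ed., Cambridge University Press, 2024.
\bibitem[Sch]{Sch} P. Schultz, The wave equation on the lattice in two and three dimensions, \emph{Comm. Pure Appl. Math.} 51 (1998), 663--695.
\bibitem[ST]{ST} B. Schweizer and F. Theil, Lattice dynamics on large time scales and dispersive effective equations, TU Dortmund preprint 2017-05.
\end{thebibliography}

\end{document}
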